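# The probability of a multilinear commutator equation in a compact or locally compact group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $w$ be a multilinear commutator word, $G$ a locally compact group and $H$ a closed subgroup. We show that near each point the map $x\mapsto w(x)H$ either is constant or has only Haar null fibres. Some fibre has positive measure if and only if $w$ maps an open subgroup into $H$. If $G$ is compact, every fibre is a finite union of cosets of an open subgroup together with a null set. Hence the probability that $w(x)\in gH$ is always rational. For $w=[x,y]$ and $H=1$ this recovers the main theorem of Hofmann and Russo. The paper closes with examples and an account of earlier work.

**MSC 2020:** Primary 20P05, 22D05; Secondary 20F12, 22C05, 43A05.

**Key words:** Commutativity degree, multilinear commutator, locally compact group, Haar measure.

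## 1. Stating the problem

Hofmann and Russo [9] proved that two random elements of a compact group $G$ commute with positive probability exactly when the center of the FC-center is open. They also expressed this probability through finitely many indices, so that it is rational.

We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. A *multilinear commutator* is either a variable or a word $[u,v]$, where $u$ and $v$ are multilinear commutators in disjoint sets of variables. The laws of nilpotency and of solvability are of this kind.

**Question.** *Is the probability that a multilinear commutator takes a given value always rational? What does the set of solutions look like, and how much of the answer depends on compactness?*

All groups are Hausdorff. A set is *null* if its intersection with each compact set has Haar measure zero. Our results are as follows.

**Theorem 1.1.** (The local alternative) *Let $G$ be a locally compact group, $H$ a closed subgroup, and $w$ a multilinear commutator in $n$ variables. Every point of $G^n$ has a neighborhood on which the map $x\mapsto w(x)H$ either is constant or has only null fibres. The first case occurs at some point if and only if $w(U^n)\subseteq H$ for some open subgroup $U$ of $G$.*

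**Theorem 1.2.** (Rationality) *If moreover $G$ is compact, there is an open normal subgroup $N$ such that each set $\{x\in G^n:w(x)\in gH\}$ is a union of cosets of $N^n$ and a null set. In particular, its Haar measure is an integer multiple of $|G:N|^{-n}$.*

The subgroup $H$ need not be normal, and $G$ need not be metrizable. The main point is that the alternative holds at *every* point. If it held only almost everywhere, the solution set would be open up to a null set, and its measure could still be irrational. Some restriction on the word is necessary: for $x^4$ the probability takes every value in $(0,1]$ (Example 5.4).

## 2. Random elements with a gap

Representations in this section are continuous, unitary and finite dimensional. Laws are Radon measures, and *uniform* means Haar distributed.

**Definition 2.1.** Let $g$ be a random element of a compact group. Let $D$ be the closed subgroup generated by the support of its law, and let $z$ be uniform in $D$. For $0<\varepsilon\le1$ we say that $g$ *has gap* $\varepsilon$ if
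$$\mathbb E\|\pi(g)\xi-\xi\|^2\ge\varepsilon\,\mathbb E\|\pi(z)\xi-\xi\|^2$$
for all representations $\pi$ of $D$ and all vectors $\xi$.

The expectation on the right is twice the squared distance from $\xi$ to the space of $D$-fixed vectors. It suffices to test nontrivial irreducible $\pi$, for which it equals $2\|\xi\|^2$.

A uniform element has gap $1$. Gaps are preserved by inversion and by continuous homomorphisms defined on $D$. They can also be lifted. Suppose that the law of $g$ is invariant under multiplication by a closed normal subgroup $L$ of $D$, and that $gL$ has gap $\varepsilon$. Then $g$ has gap $\varepsilon$, because $\mathbb E\pi(g)=0$ whenever $\pi$ is irreducible and nontrivial on $L$.

**Lemma 2.2.** *If $g$ has gap $\varepsilon$ and lies in a closed subgroup $H$ with probability greater than $1-\varepsilon/2$, then $D\subseteq H$.*

**Proof.** Otherwise some nontrivial irreducible representation of $D$ has a unit vector $\xi$ fixed by $H\cap D$. Then
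$$2\varepsilon\le\mathbb E\|\pi(g)\xi-\xi\|^2\le4\,\mathbb P(g\notin H)<2\varepsilon.\qquad\square$$

**Lemma 2.3.** *Let $g_1,g_2$ be independent random elements of a compact group $C$, with conjugation invariant laws and gaps $\varepsilon_1,\varepsilon_2$. Then $[g_1,g_2]$ has gap $\varepsilon_1\varepsilon_2/2$.*

**Proof.** Let $D_1,D_2$ be the closed normal subgroups generated by the two supports. The law of $[g_1,g_2]$ is conjugation invariant, so it acts as a scalar in each irreducible representation $\pi$ of $C$. Every irreducible representation of a closed subgroup occurs in the restriction of some such $\pi$. It therefore suffices to show that
$$\mathbb E\|\pi([g_1,g_2])-1\|^2\ge\varepsilon_1\varepsilon_2\tag{1}$$
whenever $\pi$ is nontrivial on $[D_1,D_2]$. Here we use the Hilbert–Schmidt norm, normalized by $\|1\|=1$. We may assume that $\pi$ is faithful.

For closed subgroups $E_1,E_2$ with independent uniform elements $z_1,z_2$, put
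$$\Delta(E_1,E_2)=\mathbb E\|\pi([z_1,z_2])-1\|^2.$$
The number $\|\pi([g,h])-1\|$ is the distance by which conjugation by $\pi(g)$ moves $\pi(h)$, and it is symmetric in $g$ and $h$. Hence $\Delta$ is monotone in both arguments. Moreover, two applications of Definition 2.1 show that the left side of (1) is at least $\varepsilon_1\varepsilon_2\Delta(D_1,D_2)$.

Suppose that $\Delta(D_1,D_2)<1$, and put $A=D_1\cap D_2$. The irreducible constituents of $\pi|_A$ are $C$-conjugate. Let $d$ be their degree. Schur's lemma gives $\Delta(A,A)=2-2/d^2$. Thus $d=1$ and $A$ is abelian. The orbits of $D_i$ on these constituents have a common length $t_i$, and $\Delta(A,D_i)=2-2/t_i$. Thus $t_i=1$, so both $D_i$ centralize $A$.

The commutator map $D_1\times D_2\to A$ is therefore a homomorphism in each variable. Each constituent $\lambda$ is nontrivial on $[D_1,D_2]$. So $\mathbb E\lambda([z_1,z_2])$ is the measure of a proper closed subgroup of $D_1$, and is at most $1/2$. This gives $\Delta(D_1,D_2)\ge1$, a contradiction. $\square$

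## 3. Small subgroups and fibres of positive measure

From now on $G$ is locally compact, with identity component $G_0$. By the Gleason–Yamabe theorem [12], $G$ has an open subgroup $G_1$ with the following property: the compact normal subgroups $N$ of $G_1$ for which $G_1/N$ is a Lie group form a filter basis $\mathcal N$ converging to $1$. This family is closed under finite intersections. For $N\in\mathcal N$, the subgroup $NG_0$ is open and $NG_0/N$ is a connected Lie group.

Call $X\subseteq G$ *bounded* if its image in $G/G_0$ is relatively compact. We shall use the following principle repeatedly.

$(*)$ *Let $t(x,h)$ be a word in two tuples of variables such that $t(x,1)=1$ in the free group. Given a bounded set $X$ and $M\in\mathcal N$, there is $N\in\mathcal N$ such that $t(x,h)\in M$ whenever the entries of $x$ lie in $X$ and those of $h$ lie in $N$.*

Indeed, $t$ is a product of conjugates of the $h_j^{\pm1}$ by words in $x$. The values of these words lie in finitely many cosets $G_1\gamma$. As $G_1/M$ has no small subgroups, $N^\gamma\subseteq M$ for each of these $\gamma$ once $N$ is small enough.

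For a closed set $Z\subseteq G^n$ put $Z^\flat=\{x:xG_0^n\subseteq Z\}$. This set is again closed.

**Lemma 3.1.** *Let $w$ be a word, $H$ a closed subgroup, and $Z=w^{-1}(gH)$. Then $Z\setminus Z^\flat$ is null. If $C\in\mathcal N$ and $Z$ is not null in $a(CG_0)^n$, then a uniform element of $aC^n$ lies in $Z^\flat$ with positive probability.*

**Proof.** For $M\in\mathcal N$ let $Z_M=w^{-1}(MgH)$. Fix $a\in G^n$ and put $P=NG_0$, with $N$ small. For $p\in P^n$, the element $w(ap)w(a)^{-1}$ is a product of conjugates of the $p_j^{\pm1}$ by fixed elements. Continuous homomorphisms of Lie groups are analytic, so we obtain an analytic map $(P/N)^n\to G_1/M$.

The condition $ap\in Z_M$ says that the value of this map lies in the image of $G_1\cap gHw(a)^{-1}$. That image is empty or a coset of a closed subgroup. Since $P/N$ is connected, $Z_M$ either contains $aP^n$ or is null in it. Thus $Z_M\setminus Z_M^\flat$ is null.

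The closed sets $Z_M$ and $Z_M^\flat$ decrease to $Z$ and $Z^\flat$, so regularity of Haar measure gives the first assertion. In the situation of the second, $a^{-1}Z^\flat\cap(CG_0)^n$ is the preimage of a set of positive measure in $(CG_0/G_0)^n$. The surjection $C\to CG_0/G_0$ preserves normalized Haar measure, and the assertion follows. $\square$

Now let $w$ be a multilinear commutator in $n$ variables. Fix an index $i$, and write $x\langle h\rangle$ for the tuple $x$ with its $i$-th entry replaced by $h$. A *box* is a set $\prod_jc_jM_j$ with $c_j\in G$ and $M_j\in\mathcal N$.

**Lemma 3.2.** *There is a tuple of words $y=y(x,h)$ with $y(x,1)=x$ and*
$$w(x\langle x_ih\rangle)=w(y)\,w(x\langle h\rangle).\tag{2}$$
*It has the following property. If $x$ is uniform in a given box $X$, and $h$ is independent of $x$ and uniform in a sufficiently small $N\in\mathcal N$, then $y$ is uniform in $X$.*

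**Proof.** If $w$ is a variable, take $y=x$. Otherwise let $w=[u,v]$ and split $x=(x_u,x_v)$ accordingly. We use
$$[pq,v]=[p,v]^q[q,v],\qquad [u,pq]=[u,q][u,p]^q.\tag{3}$$
If $x_i$ occurs in $u$, take $y_u$ by induction and put $y=(y_u,x_v)^q$, where $q=u(x\langle h\rangle)$. If it occurs in $v$, put $y=(x_u,y_v)^c$, where $c=q[u(x),q]^{-1}$ and $q=v(x\langle h\rangle)$. In both cases (2) holds.

By $(*)$, choose $B\in\mathcal N$ whose conjugation action preserves each factor of $X$, and hence its uniform measure. For small $N$ all the conjugating elements above lie in $B$. By induction, $y$ is then pointwise $B$-conjugate to a uniform element of $X$. Its law is $B$-invariant, since $y(x,h)^b=y(x^b,h^b)$. A $B$-invariant law is determined by its integrals against continuous $B$-invariant functions. So $y$ is uniform. $\square$

**Lemma 3.3.** *Let $X$ be a box and $H$ a closed subgroup. Let $Z\subseteq X$ be a closed set of positive uniform measure such that $w(x)H$ is constant on $ZG_0^n$. Let $\emptyset\ne I\subseteq\{1,\dots,n\}$, $C\in\mathcal N$ and $\delta>0$.*

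*Then there are $b\in X$ and members $N_i\subseteq C$ of $\mathcal N$, for $i\in I$, with the following property. If the $x_i$ are independent and uniform in $N_i$ for $i\in I$, and $x_i=b_i$ for $i\notin I$, then*
$$\mathbb P\big(w(xG_0^n)\subseteq H\big)>1-\delta.$$

**Proof.** First take one index $i$, and let $x,h,y$ be as in Lemma 3.2. For small $N$, both $y$ and $x'=x\langle x_ih\rangle$ are uniform in $X$. They also lie in $xL^n$ for any prescribed $L\in\mathcal N$. The measure of $ZL^n\setminus Z$ in $X$ tends to $0$ as $L$ shrinks. Hence, with arbitrarily small exceptional probability, $x\in Z$ implies $x',y\in Z$.

If $x',y\in Z$, apply (2) to arbitrary elements of $xG_0^n$ and $hG_0$. Since $G_0$ is normal, we obtain $w(x\langle h\rangle G_0^n)\subseteq H$.

Now $x\langle h\rangle$ is uniform in a new box $X_1$. Repeat the argument for the next index, with the closed set $\{x\in X_1:w(xG_0^n)\subseteq H\}$ in place of $Z$, and continue through $I$. Let $\tilde x$ be the final tuple. We can make
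$$\mathbb P\big(x\in Z,\ w(\tilde xG_0^n)\not\subseteq H\big)<\delta\,\mathbb P(x\in Z).$$
The new entries are independent of $x$, so Fubini's theorem provides a suitable $b\in Z$. $\square$

## 4. Multilinear commutators near a point

Fix a coset $\mathfrak a=\mathfrak a_1\times\dots\times\mathfrak a_n$ of $G_0^n$. For $I\subseteq\{1,\dots,n\}$ and $N\in\mathcal N$ put
$$A_I(N)=\{x: x_i\in N\text{ for }i\in I,\quad x_i\in\mathfrak a_iN\text{ for }i\notin I\}.$$
Call $I$ *good for* $(w,H)$ if $w(A_I(N))\subseteq H$ for some $N$. We shall show by downward induction that, when fibres of positive measure accumulate at a point of $\mathfrak a$, every nonempty $I$ is good. This will force $w(x)H$ to be constant near $\mathfrak a$.

In this section an element is *small* if it lies in a sufficiently small member of $\mathcal N$. The sets $\mathfrak a_iN$ are bounded. Consequently, all choices made by means of $(*)$ are uniform in $a\in\mathfrak a$.

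The *subwords* of $w=[u,v]$ are $w$ and the subwords of $u$ and of $v$. A variable is its own only subword. We write $[t]$ for the set of indices of the variables in a subword $t$.

**Construction 4.1.** Let $H$ be closed, and let $I$, possibly empty, be such that every $I'\supsetneq I$ is good. Choose one $M\in\mathcal N$ with $w(A_{I'}(M))\subseteq H$ for all these $I'$. By $(*)$, choose $B\in\mathcal N$ whose conjugation action preserves every $\mathfrak a_iM$. For each subword $t$, the set $Y_t=t(A_I(M))$ is then $B$-invariant.

Put $K_w=B\cap\bigcap_{b\in B}H^b$. If a subword $t$ is the commutator of $s$ and $s'$, in either order, put
$$K_s=\{k\in B:[k,y]\in K_t\text{ for all }y\in Y_{s'}\}.$$
By (3) and induction, every $K_t$ is a closed normal subgroup of $B$. We claim that
$$t(A_{I'}(N))\subseteq K_t\quad\text{for small }N,\text{ whenever }I'\supsetneq I\text{ and }I'\setminus I\subseteq[t].\tag{4}$$

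To see this, take $x\in A_{I'}(N)$ with $N\subseteq M$. Let $X$ consist of the tuples that agree with $x$ on $[t]$ and range as in $A_I(M)$ elsewhere. Let $t=t_0,t_1,\dots,t_r=w$ be the increasing chain of subwords containing $t$. By $(*)$, all $t_j(X)$ lie in $B$ when $N$ is small.

We have $X\subseteq A_{I'}(M)$, and $w(A_{I'}(M))$ is a $B$-invariant subset of $H$. Hence $t_r(X)\subseteq K_w$. At each step of the chain, the variables of the other entry vary independently of those of $t_j$. Therefore $t_{j+1}(X)\subseteq K_{t_{j+1}}$ implies $t_j(X)\subseteq K_{t_j}$. This proves (4).

**Lemma 4.2.** *Suppose that every nonempty $I$ is good for $(w,H)$. Then for all $a\in\mathfrak a$, all tuples $k$ with small entries, and all small $m$, the three elements*
$$w(a)^{-1}w(ak),\qquad [m,w(a)],\qquad w(ak)w(a)^{-1}$$
*lie in $H$.*

**Proof.** The first assertion implies the second, because $w(a)^m=w(a^m)$ and $a^{-1}a^m$ has small entries. For the third, put $m=w(ak)w(a)^{-1}$. This element is small, and $m[m,w(a)]=w(a)^{-1}w(ak)$.

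We prove the first assertion by induction on $w$. It is clear for a variable. Let $w=[u,v]$. Apply Construction 4.1 with $I=\emptyset$, and write $K=K_w$, $u_0=u(a)$, $v_0=v(a)$, $w_0=w(a)$. By (4), the induction hypothesis applies to $(u,K_u)$ and $(v,K_v)$.

Let $l$ be small. Then $[l,u_0]\in K_u$ and $[l,v_0]\in K_v$. Hence $[[l,u_0],v_0]$ and $[[l,v_0],u_0]$ lie in $K$. Both $v_0$ and $v_0[v_0,l]$ belong to $Y_v$, so (3) shows that $[l,u_0]$ and $[l,v_0]$ commute modulo $K$. Now compare
$$l^{u_0v_0}=l\,[l,v_0]\,[l,u_0]\,[[l,u_0],v_0],\qquad l^{v_0u_0}=l\,[l,u_0]\,[l,v_0]\,[[l,v_0],u_0].$$
These elements agree in $B/K$. As $u_0v_0=v_0u_0w_0$, it follows that $[m,w_0]\in K$ for every small $m$.

Finally, write $u(ak)=u_0p$ and $v(ak)=v_0q$, where $p\in K_u$ and $q\in K_v$ are small. By (3),
$$w_0^{-1}w(ak)=[u_0,q]^{pw_0}\,[w_0,qp]\,[p,v_0q].$$
The elements $[u_0,q]^p$ and $[p,v_0q]$ are small and lie in $K$. By the preceding paragraph, all three factors lie in $K\subseteq H$. $\square$

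For the next lemma, fix a nonempty $I$ to which Construction 4.1 applies. A *sample at scale* $C\in\mathcal N$ is specified by a point $a\in\mathfrak a$, a point $b\in aC^n$, and members $N_i\subseteq C$ of $\mathcal N$ for $i\in I$. It is the random tuple $x$ whose entries are independent and uniform in $N_i$ for $i\in I$, and equal to $b_i$ for $i\notin I$.

**Lemma 4.3.** *Let $t$ be a subword with $[t]\cap I\ne\emptyset$. For samples at a sufficiently small scale, $t(x)$ lies in $B$, and the random element $t(x)K_t$ has gap $2^{1-|[t]\cap I|}$. For fixed $a$ and $(N_i)$, its law does not depend on $b$.*

**Proof.** We use induction on $t$. The case of a variable is clear. For every $t$ meeting $I$, $(*)$ shows that $t(x)$ is as small as we wish when the scale is small. It also lies in $Y_t$.

Suppose the lemma holds for a subword $s$. Conjugating a sample by a small $k$ preserves the uniform laws on the $N_i$ and replaces $b$ by $b^k$. Hence there is $C'\in\mathcal N$, contained in $B$, such that at all sufficiently small scales
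$$s(x)^kK_s\text{ and }s(x)K_s\text{ have the same law for every }k\in C'.\tag{5}$$
We may shrink $C'$ freely. Now let $t$ be the commutator of $s$ and $s'$.

*Case 1: both $[s]$ and $[s']$ meet $I$.* Let $E$ and $E'$ be the closed subgroups generated by $Y_s\cap B$ and $Y_{s'}\cap B$. Modulo $K_t$, the group $K_s$ centralizes $E'$, and $K_{s'}$ centralizes $E$. By (3), for $e\in E$ and $e'\in E'$, the coset $[e,e']K_t$ depends only on $eK_s$ and $e'K_{s'}$. Since $s(x)$ and $s'(x)$ are independent, the law of $t(x)K_t$ is determined by their laws modulo $K_s$ and $K_{s'}$. It is therefore independent of $b$.

Choose one $C'$ satisfying (5) for both entries, and a scale at which both entries lie in $C'$. Conjugate $s(x)$ by an independent uniform element of $C'$. Let $D\subseteq E$ be the closed normal subgroup of $C'$ generated by the resulting support. Then multiply by an independent uniform element of $D\cap K_s$, and call the result $g$.

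The law of $g$ is invariant under conjugation by $C'$. By (5), it agrees with the law of $s(x)$ modulo $K_s$. By the lifting remark after Definition 2.1, $g$ has gap $2^{1-|[s]\cap I|}$. Construct $g'$ from $s'(x)$ in the same way, independently. Then $t(x)K_t$ is distributed as the commutator of $g$ and $g'$ modulo $K_t$. Lemma 2.3 gives the required gap.

*Case 2: $[s']$ is disjoint from $I$.* Inversion is harmless, so let $t=[s,s']$. Put $v_0=s'(a)$. By (4), Lemma 4.2 applies to $(s',K_{s'})$. We may therefore shrink $C'$ so that $[e,v_0]\in K_{s'}$ for all $e\in C'$.

Let $E$ be the closed subgroup generated by $Y_s\cap C'$. Since $K_{s'}$ centralizes $E$ modulo $K_t$, (3) shows that
$$\varphi:E\to B/K_t,\qquad\varphi(e)=[e,v_0]K_t,$$
is a continuous homomorphism. It does not depend on $b$. It is trivial on $E\cap K_s$, because $v_0\in Y_{s'}$.

At a small scale, $g=s(x)$ lies in $C'$, and Lemma 4.2 gives $s'(b)=kv_0$ with $k\in K_{s'}\cap C'$. We have
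$$t(x)=[g,kv_0]=[g,k]\,[g^k,v_0],\qquad [g,k]\in K_t.$$
Thus $t(x)K_t=\varphi(g^k)$. By (5), this has the law of $\varphi(g)$. Both assertions now follow from those for $s$. $\square$

The induction on $I$ involves only finitely many steps, so we can allow the target subgroup to vary.

**Proposition 4.4.** *Let $\mathcal H$ be an upward directed family of closed subgroups of $G$, and let $a\in G^n$. Suppose that each neighborhood of $a$ meets some set $w^{-1}(gH)$, with $g\in G$ and $H\in\mathcal H$, in a set that is not null. Then there are $H\in\mathcal H$ and $N\in\mathcal N$ such that $w(x)H$ is constant on $a(NG_0)^n$.*

**Proof.** Put $\mathfrak a=aG_0^n$. We show by downward induction that every nonempty $I$ is good for some member of $\mathcal H$.

Choose $H\in\mathcal H$ for which all $I'\supsetneq I$ are good. Apply Construction 4.1, and let $C$ be a scale at which Lemma 4.3 holds for $w$. By the hypothesis and Lemma 3.1, there are $H'\supseteq H$ in $\mathcal H$ and a closed set $Z\subseteq aC^n$ of positive uniform measure such that $w(x)H'$ is constant on $ZG_0^n$. Apply Lemma 3.3 with $\delta=2^{-n}$, obtaining $b$ and $(N_i)$.

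Let $a'\in\mathfrak a$ be arbitrary, and choose $b'\in a'C^n\cap bG_0^n$. For the sample specified by $a'$, $b'$ and $(N_i)$, the element $w(x)K_w$ lies in $(H'\cap B)/K_w$ with probability greater than $1-2^{-n}$. It has gap $2^{1-n}$ by Lemma 4.3. So the probability is $1$, by Lemma 2.2.

Again by Lemma 4.3, the same holds for every $b'\in a'C^n$. Haar measure has full support and $H'$ is closed, so $w(x)\in H'$ for all values of these samples. As $a'$ was arbitrary,
$$w\Big(A_I\Big(\bigcap_{i\in I}N_i\Big)\Big)\subseteq H'.$$
This completes the induction.

Lemma 4.2 now yields $H\in\mathcal H$ and $N\in\mathcal N$ such that $w(x)H$ is constant on each box $a'N^n$ with $a'\in\mathfrak a$. Use the hypothesis and Lemma 3.1 once more. After enlarging $H$, we find $k\in N^n$ such that $w(x)H$ is also constant on $akG_0^n=\mathfrak ak$. This set meets each of those boxes, and their union is $a(NG_0)^n$. $\square$

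We can now prove the main result, which contains Theorems 1.1 and 1.2.

**Main Theorem 4.5.** *Let $G$ be a locally compact group, $H$ a closed subgroup, and $w$ a multilinear commutator in $n$ variables. Let $O=O(H)$ be the set of points of $G^n$ near which $x\mapsto w(x)H$ is constant.*

**Part (i).** *The following conditions are equivalent:*

1. *$w^{-1}(gH)$ is not null for some $g\in G$.*
2. *$O\ne\emptyset$.*
3. *$w(U^n)\subseteq H$ for some open subgroup $U$.*

**Part (ii).** *The set $O$ is open and closed, and $w^{-1}(gH)\setminus O$ is null for every $g$.*

**Part (iii).** *Let $G$ be compact. There is a largest normal subgroup $N_w$ such that $O$ is a union of cosets of $N_w^n$, on each of which $w(x)H$ is constant. It is open, and*
$$\mathbb P\big(w(x)\in gH\big)=\frac{\big|\{aN_w^n\subseteq O:\ w(a)\in gH\}\big|}{|G:N_w|^n}.$$
*Thus the probability is rational, and it is positive for only finitely many cosets $gH$. Under the conditions of Part (i), $w(N_w^n)\subseteq H$.*

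**Part (iv).** *If $G$ is compact and $H_1\subseteq H_2\subseteq\cdots$ are closed subgroups, then $\mathbb P(w(x)\in H_j)$ is eventually constant.*

**Proof.** (ii) Apply Proposition 4.4 with $\mathcal H=\{H\}$. A point outside $O$ has an open neighborhood in which all fibres are null. This neighborhood is disjoint from $O$, so $O$ is closed. Finitely many such neighborhoods cover any compact subset of $G^n\setminus O$, which proves the second assertion.

(i) Condition 1 implies Condition 2 by Part (ii), and Condition 3 clearly implies Condition 1. Let $a\in O$. For $x$ near $a$ and $h$ near $1$, both $x\langle x_ih\rangle$ and $y(x,h)$ are near $a$. Identity (2) gives $w(x\langle h\rangle)\in H$. Hence $a\langle1\rangle\in O$. Treating each index in turn gives $(1,\dots,1)\in O$. Proposition 4.4 at this point yields Condition 3, with $U=NG_0$.

(iii) The set $O$ is compact. By Proposition 4.4, it is a finite union of sets $aU^n$, with $U$ an open subgroup, on which $w(x)H$ is constant. An open normal subgroup contained in all these $U$ has the required property. The product of two normal subgroups with this property has it too. Hence there is a largest one, and it is open. The formula follows from Part (ii). The last assertion follows from $(1,\dots,1)\in O$.

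(iv) The open sets $O(H_j)$ increase. Their union is closed, by Proposition 4.4 applied to $\{H_j\}$. By compactness it equals $O(H_J)$ for some $J$. Let $N_w$ be the subgroup belonging to $H_J$. For $j\ge J$, the probability is $|G:N_w|^{-n}$ times the number of cosets $aN_w^n\subseteq O(H_J)$ with $w(a)\in H_j$. This number is nondecreasing and bounded. $\square$

Allowing subgroups that are not normal lets us treat further equations.

**Corollary 4.6.** *Let $W=c_0w_1c_1\cdots w_rc_r$, where the $c_j$ are elements of $G$ and the $w_j$ are multilinear commutators in pairwise disjoint sets of variables. Then the local alternative holds for $x\mapsto W(x)H$, for every closed subgroup $H$. If $G$ is compact, every finite Boolean combination of conditions of the form $W(x)\in gH$ has rational probability. Different conditions may share variables.*

**Proof.** Use induction on $r$, the case $r=0$ being clear. Conjugating $H$, we may assume $c_r=1$. Write $W=W'w_r$. If $w_r(x)H$ has null fibres near the given point, so does $W(x)H$, by Fubini's theorem. Otherwise $w_r(x)H$ has a constant value $gH$ nearby, and we apply the induction hypothesis to $W'$ and $gHg^{-1}$.

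It follows that each condition defines a set that is open and closed up to a null set. In a compact group, a set that is open and closed is a finite union of cosets of an open subgroup. $\square$

## 5. Examples

**Example 5.1.** Let $G$ be compact, $w=[x,y]$ and $H=1$. Suppose that the commutativity degree $d(G)$ is positive, and let $F$ be the FC-center.

If $(a,b)\in O$, the proof of Part (i) gives $(a,1),(1,b)\in O$. So $a$ and $b$ have open centralizers. Conversely, if $a,b\in F$, some open abelian subgroup centralizes both, and $(a,b)\in O$. Hence $O=F\times F$ and $N_w=Z(F)$. Part (iii) says that $Z(F)$ is open and that
$$d(G)=\frac{\big|\{(aZ(F),bZ(F)):a,b\in F,\ [a,b]=1\}\big|}{|G:Z(F)|^2}.$$
This recovers the positivity criterion and the rationality statement of [9, Theorem 3.11], together with a finite formula.

**Example 5.2.** Let $G=\mathrm O(2)$, with rotation subgroup $T$, and let $w=[x_1,\dots,x_n]$ with $n\ge2$ and $H=1$. Then $O$ consists of the tuples for which $x_1,x_2\in T$, or $x_j\in T$ for some $j\ge3$. The probability that $w=1$ is $1-3/2^n$. For $n\ge3$ the set $O$ is not a product of subgroups, so no single subgroup can play the part of $F$.

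**Example 5.3.** Let $G=\big(\prod_{j\ge1}C_3\big)\rtimes\big(\bigoplus_{j\ge1}C_2\big)$, where the first factor is compact and open, and the second acts by coordinatewise inversion. Every element has an open centralizer, and $O=G\times G$ for $w=[x,y]$ and $H=1$. If $w$ were constant on all cosets of $U\times U$, then $U$ would be central. But the center is trivial. Thus a single open subgroup as in Part (iii) need not exist when $G$ is not compact.

**Example 5.4.** Let $A=\mathbb F_2^r$ with $r\ge1$, and fix $0\ne c\in A$. Let $E$ be the central product of $2^{r-1}$ dihedral groups of order $8$. It is generated by involutions $e_s$, $s\in A$, where $[e_s,e_t]$ is the central involution $z$ if $s+t=c$, and is $1$ otherwise. Let $A$ act by translating the indices, and put $P_r=E\rtimes A$.

Suppose that $e\equiv\prod_{s\in S}e_s$ modulo $\langle z\rangle$, and let $\alpha\in A$. Then
$$(e\alpha)^4=(ee^\alpha)^2=[e^\alpha,e].$$
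This is $z^{|S|}$ if $\alpha=c$. Otherwise it is $1$, because the contributing pairs $(s,t)$ and $(t,s)$ cancel. So $x^4=1$ has probability $1-2^{-r-1}$ in $P_r$.

A greedy choice writes every number in $(0,1]$ as a finite or infinite product of these numbers. Taking the corresponding product of the groups $P_r$, we see that every such number is the probability of $x^4=1$ in a profinite group. For the related absence of probability gaps for power words, see [14].

## 6. On earlier work and the background of the proofs

The commuting probability of a compact group was first studied by Gustafson [8]. Lévai and Pyber [10] described the profinite groups in which it is positive. Hofmann and Russo [9] treated all compact groups and proved rationality.

For the words $[x_1,\dots,x_{k+1}]$, Shalev [13] proved a positivity criterion for finitely generated residually finite groups. Martino, Tointon, Valiunas and Ventura proved it for all profinite groups, and asked about compact groups [11, Theorem 1.19 and Question 1.20]. Abdollahi and Soleimani Malekan settled the compact case for $k=2$ [1] and obtained partial results for all $k$ [2]. Eberhard and Shumyatsky [7] gave a uniform structure theorem for finite groups when $k=2$.

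These results concern positivity, which corresponds to Part (i) of Theorem 4.5. Our principal contributions are the closedness of $O$, the resulting formula and rationality for every multilinear commutator, and the passage to locally compact groups and arbitrary closed target subgroups.

Several ingredients have antecedents. Delizia, Jezernik, Moravec and Nicotera [4] established probability gaps in finite groups for certain commutator words, including the metabelian word. The value of $\Delta(A,A)$ in Lemma 2.3 is Frobenius' classical formula. Combining a gap with a density argument is the method of [2] for profinite groups. That paper, which credits Cornulier for the Lie case, also treats connected Lie groups by a zero-set argument akin to Lemma 3.1. Identities of the form (2), and induction over subsets of the variables, are familiar from work of Detomi, Morigi and Shumyatsky on conciseness; see [5] and the references there.

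For the ordinary commutator, Eberhard [6] proved that the probabilities in finite groups are well ordered by $>$ and have rational limit points. Browning [3] proved that, together with $0$, they form a closed set. Our method works in one group at a time, and it does not decide these questions for a general multilinear commutator.

## Literature

[1] Abdollahi, A., and M. Soleimani Malekan, Compact groups with a set of positive Haar measure satisfying a nilpotent law, *Math. Proc. Cambridge Philos. Soc.*, doi:10.1017/S0305004121000542.

[2] Abdollahi, A., and M. Soleimani Malekan, Nilpotent probability of compact groups, arXiv:2208.04666.

[3] Browning, T., Limit points of commuting probabilities of finite groups, arXiv:2201.09402.

[4] Delizia, C., U. Jezernik, P. Moravec, and C. Nicotera, Gaps in probabilities of satisfying some commutator-like identities, arXiv:1809.02997.

[5] Detomi, E., B. Klopsch, and P. Shumyatsky, Strong conciseness in profinite groups, arXiv:1907.01344.

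[6] Eberhard, S., Commuting probabilities of finite groups, *Bull. London Math. Soc.* **47** (2015), 796–808.

[7] Eberhard, S., and P. Shumyatsky, Probabilistically nilpotent groups of class two, arXiv:2108.02021.

[8] Gustafson, W. H., What is the probability that two group elements commute? *Amer. Math. Monthly* **80** (1973), 1031–1034.

[9] Hofmann, K. H., and F. G. Russo, The probability that $x$ and $y$ commute in a compact group, arXiv:1001.4856.

[10] Lévai, L., and L. Pyber, Profinite groups with many commuting pairs or involutions, *Arch. Math. (Basel)* **75** (2000), 1–7.

[11] Martino, A., M. Tointon, M. Valiunas, and E. Ventura, Probabilistic nilpotence in infinite groups, arXiv:1805.11520.

[12] Montgomery, D., and L. Zippin, *Topological Transformation Groups*, Interscience, New York, 1955.

[13] Shalev, A., Probabilistically nilpotent groups, arXiv:1801.07197.

[14] *Absence of probability gaps for non-square-free power equations in finite groups*, preprint, arXiv:2612.39889.
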